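\documentclass{article}
\usepackage{amssymb, amsmath}

\newcommand\YY{{\cal Y}^+}
\newcommand\RR{{\cal R}}
\newcommand\GG{{\cal G}}
\newcommand\NN{{\cal N}}
\newcommand\FF{{\cal F}}
\newcommand\MM{{\cal M}}
\newcommand\EE{{\mathbb E}}
\newcommand\SL{SL(2,{\mathbb R})}
\newcommand\eps{\varepsilon}
\newcommand\im{{\rm Im}\,}
\newcommand\done{\hfill$\square$\medskip}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\title{The order of the remainder in the approximation of ergodic integrals by H\"older cocycles.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction.}

\subsection{H\"older cocycles and the remainder.}

Let $X=(M,\omega)$ be a translation surface of genus $\rho\geq 2$ and area one. Write $\omega=dx+i\,dy$ and let $h_t^+$ be the flow of $\partial_y$. An {\it arc} is an orbit segment $\gamma$ of this flow containing no zero of $\omega$; its length is $|\gamma|$. An {\it admissible rectangle} is a closed embedded rectangle with horizontal and vertical sides which contains no zero.

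We work with two spaces introduced by A.~Bufetov \cite{B1}. The space $\YY$ of {\it H\"older cocycles} consists of the complex-valued functions $\Phi$ of an arc such that
\begin{enumerate}
\item $\Phi$ is additive under concatenation;
\item $|\Phi(\gamma)|\leq C|\gamma|^{\theta}$ whenever $|\gamma|\leq 1$, for some $C,\theta>0$;
\item $\Phi$ takes equal values on the two vertical sides of an admissible rectangle.
\end{enumerate}
For a bounded Borel function $f$ put $I_f(\gamma)=\int_\gamma f\,dy$. Let $C_f$ be the supremum of $|I_f(\gamma)-I_f(\gamma')|$ over the pairs $\gamma,\gamma'$ of vertical sides of admissible rectangles. The functions with $C_f<\infty$ are called {\it weakly Lipschitz}. They form a Banach space $Lip_w^+$ with the norm $\|f\|=\sup|f|+C_f$, which contains Lipschitz functions and indicators of rectangles.

Say that $X$ has the {\it approximation property} if for each $f\in Lip_w^+$ there is exactly one $\Phi_f^+\in\YY$ such that
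$$
\sup_{|\gamma|\leq T}|I_f(\gamma)-\Phi_f^+(\gamma)|=O(T^{\eps})\quad\mbox{for every }\eps>0,
$$
and if the map $f\mapsto\Phi_f^+$ is continuous. The {\it remainder} is then
\begin{equation}\label{rem}
\RR(T)=\sup_{\|f\|\leq 1}\ \sup_{|\gamma|\leq T}\ |I_f(\gamma)-\Phi_f^+(\gamma)|.
\end{equation}
Bufetov's approximation theorems give $\RR(T)=O((\log T)^{2\rho+1})$ in the pseudo-Anosov case \cite[Theorem 1]{B1} and $\RR(T)=O(T^\eps)$ for generic surfaces (\cite[Theorem 3]{B1}, \cite[Theorem 1]{B2}). We show that the remainder is a power of $\log T$ at almost every point of every $\SL$-orbit, and we find the exponent both there and in the pseudo-Anosov case.

\subsection{The pseudo-Anosov case.}

Suppose that a homeomorphism $\varphi$ of $M$ satisfies $\varphi^*dx=e^{\theta_1}dx$ and $\varphi^*dy=e^{-\theta_1}dy$, where $\theta_1>0$. Let $d$ be the largest size of a Jordan block of $\varphi^*$ on $H^1(M,{\mathbb C})$ with eigenvalue of modulus one. If there is no such block, put $d=0$.

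\begin{theorem}\label{thmpa}
The surface $X$ has the approximation property, and there are $c,C>0$ such that for all large $T$ we have
$$
c(\log T)^{d+1}\leq \RR(T)\leq C(\log T)^{d+1}.
$$
\end{theorem}

{\bf Remark.} Since $d\leq 2\rho-2$, the exponent is always smaller than $2\rho+1$. Upper bounds with a power of the logarithm governed by Jordan blocks appear in Conze and Fr\c{a}czek \cite{CF}, for cocycles of bounded variation over interval exchanges of periodic type. The point of Theorem \ref{thmpa} is that the two bounds match.

\subsection{Almost every pair of directions on an arbitrary surface.}

Let $X_0$ be any translation surface of genus $\rho\geq 2$ and area one. By \cite{EMi,EMM}, the closure of its $\SL$-orbit is the support of an ergodic invariant probability measure $\nu$. Let $k=k(X_0)\leq\rho$ be the number of positive Lyapunov exponents of the Kontsevich--Zorich cocycle on $H^1(M,{\mathbb R})$ with respect to $\nu$, counted with multiplicity. Put
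$$
\kappa=1\ \mbox{ if } k=\rho,\qquad \kappa=2\ \mbox{ if } k<\rho .
$$
The second case is that of zero exponents; see \cite{FMZ,Fi} for examples. Our main result is the following.

\begin{theorem}\label{main}
For Haar-almost every $g\in\SL$ the surface $X=gX_0$ has the approximation property, and $\dim\YY=k$. There are constants $c=c(X)>0$ and $C_\eps=C_\eps(X)$ such that for every $\eps>0$ and all large $T$ we have
$$
c(\log T)^{\kappa}\leq \RR(T)\leq C_\eps(\log T)^{\kappa+\eps}.
$$
The same holds for $\nu$-almost every $X$.
\end{theorem}

The Masur--Veech measures have no zero exponents, by Forni \cite{F2}. We obtain

\begin{corollary}\label{mv}
For Masur--Veech almost every surface,
$$
c\log T\leq\RR(T)\leq C_\eps(\log T)^{1+\eps}\quad\mbox{for all $\eps>0$ and all large $T$.}
$$
\end{corollary}

\begin{corollary}\label{iet}
Fix an irreducible permutation of genus at least two. For Lebesgue-almost every interval exchange ${\bf T}$ with this permutation the following holds. For every function $\psi$ of bounded variation there is a function $\chi$, constant on each exchanged interval, such that
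$$
\Big|\sum_{j=0}^{n-1}(\psi-\chi)({\bf T}^jx)\Big|\leq C_\eps({\bf T})\,(\sup|\psi|+{\rm Var}\,\psi)\,(\log n)^{1+\eps}
$$
for all $\eps>0$, all $n\geq2$ and all $x$ whose orbit avoids the endpoints of the intervals.
\end{corollary}

For circle rotations the corresponding statement is Khinchin's discrepancy bound combined with Koksma's inequality \cite[Chapter 2]{KN}.

\medskip
{\bf Remark.} As far as we know, $O(T^\eps)$ was the best available bound on $\RR(T)$ even for the Masur--Veech measures. The later expansions for locally Hamiltonian flows \cite{FU,FK} also have subpolynomial remainders. Chaika and Eskin \cite{CE} suggested that Bufetov's theorems should extend to individual surfaces.

\medskip
{\bf Remark.} For smoother functions, bounded remainders come from the cohomological equation \cite{F1,MMY}; see the discussion in \cite{B2}. On $Lip_w^+$ this is impossible. By the lower bound and the Banach--Steinhaus theorem, any prescribed rate $o((\log T)^\kappa)$ fails for some fixed $f$, whichever cocycle is subtracted.

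\medskip
{\bf Remark.} Both directions are chosen at random in Theorem \ref{main}, because $\YY$ depends on the horizontal foliation. Bufetov's bound $O(T^\eps)$ applies to every ergodic measure of the Teichm\"uller flow, and we claim no logarithmic bound in that generality. We also leave open the size of the factor $(\log T)^{o(1)}$.

\subsection{The method and its sources.}

Section 2 bounds the remainder by a sum of norms of Oseledets projections, weighted by inverse lengths of shortest saddle connections. The series defining $\Phi^+_f$ is the correction procedure of \cite{MMY} and \cite{B1}. We need it with the right powers of these lengths, since any loss would change the final exponent.

Section 3 estimates the sum. The projections are expressed through boundary values of the period matrix on the Teichm\"uller disk. These have moments of every order less than one, uniformly over all surfaces. This use of Kolmogorov's inequality is borrowed from the fractional moment method of Aizenman and Molchanov \cite{AM}. The link between zero exponents and imaginary parts of boundary values is modelled on Kotani theory \cite{KS}. The first step in the proof of Proposition \ref{rigid} is essentially due to Forni \cite{F2} and Filip \cite[Section 2]{Fi}.

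Section 4 contains the lower bounds and completes the proofs.

\section{Approximation along a Teichm\"uller geodesic.}

\subsection{Staircases and the Hodge norm.}

In this subsection and the next, constants $C$ depend only on $\rho$. Let $\delta=\delta(X)$ be the smaller of $1$ and the length of a shortest saddle connection, and put $r=\delta/100$. Closed geodesics have length at least $\delta$. Hence a ball $U(p,s)$ of radius $s\leq20r$ is isometric to a ball in a Euclidean cone of angle $2\pi j$, $1\leq j\leq 2\rho-1$.

A {\it staircase} is a finite concatenation of oriented horizontal and vertical segments; it may pass through zeros. A {\it step} is such a segment of length at most $r$ with no zero in its interior. Let $\NN(\gamma)$ be the least number of steps into which a staircase $\gamma$ can be cut.

The Hodge norm $\|v\|$ of $v\in H^1(M,{\mathbb C})$ is the $L^2$-norm of its harmonic representative. It is the least $L^2$-norm of a closed form in the class $v$.

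\begin{lemma}\label{geom}
{\rm (a)} If $\alpha$ is a harmonic form and $\gamma$ is a path in the closed ball $U(p,r)$, then $|\int_\gamma\alpha|\leq C\|\alpha\|_{L^2(U(p,8r))}$.

{\rm (b)} Any two points are joined by a staircase of at most $C\delta^{-2}$ steps such that each ball of radius $\delta$ meets at most $C$ of these steps.

{\rm (c)} If $|v(\gamma)|\leq K\NN(\gamma)$ for all closed staircases, then $\|v\|\leq CK/\delta$.
\end{lemma}

Proof. Either $U(p,2r)$ contains no zero, or there is a zero $q$ with
$$
U(p,r)\subset U(q,3r)\subset U(q,6r)\subset U(p,8r).
$$
In each case we have two concentric conformal disks whose ratio of radii is bounded away from one. The interior estimate for harmonic functions and the conformal invariance of the Dirichlet integral give (a). Moreover, every point of $U(p,r)$ is reached from $p$ by at most $12$ steps inside the smaller disk, passing through $q$ in the second case.

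For (b), mark points at spacing $r$ on a shortest path. The open balls of radius $r/2$ about them are disjoint, so there are at most $C\delta^{-2}$ of them. Replace each piece of the path by at most $12$ steps as above. Since the path is shortest, a ball of radius $2\delta$ contains boundedly many marked points.

For (c), we may take $v$ real. The same replacement turns a closed geodesic of length $\ell\geq\delta$ into a homotopic staircase of at most $C\ell/\delta$ steps. Thus $|v(\gamma)|\leq\Lambda\,{\rm length}(\gamma)$ for all loops, with $\Lambda=CK/\delta$. On the universal cover, with base point $o$, put
$$
F(p)=\inf_{\gamma\in\pi_1(M)}\big(v(\gamma)+\Lambda\,{\rm dist}(p,\gamma o)\big).
$$
This function is finite and $\Lambda$-Lipschitz, and $F(\gamma p)=F(p)+v(\gamma)$. So $dF$ represents $v$. As the area is one, $\|v\|\leq\Lambda$. \done

\subsection{Almost closed functionals.}

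Let $I$ be an additive function of an arc which tends to zero uniformly with the length. It extends by continuity to vertical segments ending at zeros. Extend it to staircases by making it odd under reversal and zero on horizontal segments.

\begin{lemma}\label{class}
Let $X$ have no horizontal or vertical saddle connections. Suppose that the values of $I$ on the vertical sides of any admissible rectangle differ by at most $K$. Then there is $c\in H^1(M,{\mathbb C})$, depending linearly on $I$, such that
$$
|I(\gamma)-c(\gamma)|\leq CK\NN(\gamma)
$$
for every closed staircase $\gamma$.
\end{lemma}

Proof. We first cut $M$ into rectangles. Draw the initial segment of length $2r$ of each horizontal separatrix. Draw each vertical separatrix until it first meets one of these segments; its length then exceeds $2r$. Finally, prolong each horizontal separatrix to the first time greater than $2r$ at which it meets a drawn vertical segment. Both foliations are minimal, so the process ends.

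We get a graph whose vertices are zeros and T-shaped junctions. By the Gauss--Bonnet formula each complementary region is a rectangle or a cylinder, and minimality excludes cylinders. The resulting cell decomposition has at most $C$ cells.

We claim that a step $J$ meets a drawn separatrix $s(t)$ perpendicular to it for at most one $t>0$. Suppose that $s(t_1),s(t_2)\in J$ with $0<t_1<t_2$. Then $t_2-t_1>2r$, since loops of length at most $3r$ are contractible and have zero holonomy. Slide the part of $J$ between these two points along $s$ towards $s(0)$. It first meets a zero after a time $t'\in(0,t_1]$. The point $s(t_2-t')$ then lies on a separatrix parallel to $J$, within distance $r$ of its origin, and $t_2-t'>2r$. So $s$ was stopped no later than $t_2-t'<t_2$, a contradiction.

Consequently $\gamma$ splits into at most $C\NN(\gamma)$ segments, each with interior in one open face or edge.

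Regard a face as a closed Euclidean rectangle $R$. For any subrectangle $R'$ we have $|I(\partial R')|\leq CK$. Indeed, cut $R'$ along the vertical midline of $R$ and at the heights of the vertices on $\partial R$. Each piece becomes admissible when arbitrarily thin strips are removed at its top and bottom. It follows that $|I|\leq CK$ on any closed polygon in $R$ with boundedly many horizontal and vertical sides: move each vertical side to the left edge of $R$.

Join every point $p$ to a vertex by a path $\pi_p$. This path is constant if $p$ is a vertex, follows the edge if $p$ is on an edge, and otherwise consists of two segments in the face of $p$. For each segment $[p,q]$ of $\gamma$, the path $\pi_p^{-1}[p,q]\pi_q$ lifts to one rectangle $R$. Replacing it by an edge path in $\partial R$ changes $I$ by at most $CK$. Hence $\gamma$ is homologous to a cycle $\gamma'$ of at most $C\NN(\gamma)$ edges, with
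$$
|I(\gamma)-I(\gamma')|\leq CK\NN(\gamma).
$$

As a cellular cochain, $I$ has coboundary at most $CK$. The coboundary operator is one of finitely many integer matrices. So the orthogonal projection $c$ of $I$ onto the cocycles differs from $I$ by at most $CK$ on each edge. \done

\subsection{Regular surfaces.}

Put $X_n={\rm diag}(2^n,2^{-n})X$, $n\in{\mathbb Z}$, and let $\delta_n$, $\NN_n$, $\|\cdot\|_n$ refer to $X_n$. When $n$ changes by one, $\delta_n$ and $\|\cdot\|_n$ change by a factor of at most $2$, and $\NN_n$ by a factor of at most $4$.

Fix $o\in M$, and let $\sigma_n(p)$ be the staircase from $o$ to $p$ given by Lemma \ref{geom}(b) on $X_n$. Let $|m-n|\leq1$ and let $\alpha$ be harmonic on $X_m$. Cut each step of $\sigma_n(p)$ into four and apply Lemma \ref{geom}(a) on $X_m$. The balls that arise have bounded overlap, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{paths}
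\NN_m(\sigma_n(p))\leq C\delta_m^{-2},\qquad
\Big|\int_{\sigma_n(p)}\alpha\Big|\leq C\delta_m^{-1}\|[\alpha]\|_m .
\end{equation}

Let $E^s$ and $E^u$ be the spaces of classes $v$ such that $\|v\|_n$ decays exponentially as $n\to+\infty$ and as $n\to-\infty$, respectively. They are defined over ${\mathbb R}$, and we use the same letter for a real subspace and its complexification. The cup product satisfies $|\langle v,w\rangle|\leq\|v\|_n\|w\|_n$, so both spaces are isotropic. Let $E^{cs}=(E^s)^\perp$ be the annihilator of $E^s$ under the cup product.

Call $X$ {\it regular} if
$$
\log\delta_n=o(|n|)\ \mbox{ as }n\to\pm\infty,\qquad H^1(M,{\mathbb C})=E^u\oplus E^{cs}.
$$
A regular surface has no horizontal or vertical saddle connections. For the rest of this section $X$ is regular and constants may depend on $X$.

Let $P^u$, $P^{cs}$ be the projections of the splitting. The pairing between $E^u$ and $E^s$ is nondegenerate, and $\langle P^uv,w\rangle=\langle v,w\rangle$ for $w\in E^s$. Hence there is $\lambda>0$ with
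\begin{equation}\label{dual}
\|P^uv\|_0\leq Ce^{-\lambda n}\|v\|_n,\qquad n\geq0.
\end{equation}

For generic points of invariant measures the next statement is in \cite{B2}.

\begin{proposition}\label{cocycles}
There is an isomorphism $v\mapsto\Phi_v$ of $E^u$ onto $\YY$. If $\alpha_0$ is the harmonic representative of $v$ on $X$, then $|\Phi_v(\gamma)-\int_\gamma\alpha_0|\leq C\|v\|_0$ for all staircases $\gamma$, and $\Phi_v(\gamma)=v(\gamma)$ for closed ones.
\end{proposition}

Proof. Let $\alpha_n$ be the harmonic representative of $v$ on $X_n$. Write $\alpha_{n-1}-\alpha_n=dF_n$ with $F_n(o)=0$. By (\ref{paths}), $\sup|F_n|\leq C\delta_n^{-1}\|v\|_n$, which decays exponentially as $n\to-\infty$. So the limit
$$
\Phi_v(\gamma)=\lim_{n\to-\infty}\int_\gamma\alpha_n
$$
exists and has the two stated properties. In particular, the map is injective.

A horizontal step of $X$ is a step of $X_n$ for $n\leq0$, so $\Phi_v$ vanishes on it by Lemma \ref{geom}(a). This gives condition 3 in the definition of $\YY$. If $\gamma$ is an arc with $|\gamma|\leq2^n$, $n\leq0$, then $\NN_n(\gamma)\leq C/\delta_n$. Hence $|\Phi_v(\gamma)|\leq C\sum_{j\leq n}\delta_j^{-1}\|v\|_j$, which gives condition 2.

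Conversely, let $\Phi\in\YY$. By Lemma \ref{class} with $K=0$, it agrees on closed staircases with a class $v$. For $n\leq0$ the H\"older condition gives $|v(\gamma)|\leq C2^{\theta n}\NN_n(\gamma)$, so $v\in E^u$ by Lemma \ref{geom}(c). Then $\Phi-\Phi_v$ is the increment of a continuous function which is constant on horizontal leaves. By minimality, $\Phi=\Phi_v$. \done

\subsection{The remainder and the projections.}

For $s,n\geq0$ let $G(s,n)$ be the operator norm, from $\|\cdot\|_s$ to $\|\cdot\|_n$, of $P^{cs}$ if $s\leq n$ and of $P^u$ if $s>n$. Put
$$
\GG(N)=\sum_{n=0}^N\sum_{s=0}^\infty\frac{G(s,n)}{\delta_s\delta_n}.
$$

\begin{proposition}\label{determ}
There is a continuous linear map $f\mapsto v_f$ from $Lip_w^+$ to $E^u$ such that the quantity {\rm(\ref{rem})}, formed with $\Phi_f^+=\Phi_{v_f}$, satisfies
$$
\RR(2^N)\leq C\,\GG(N).
$$
If $\beta$ is a smooth closed form vanishing near the zeros and $f=\beta(\partial_y)$, then $v_f=P^u[\beta]$.
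\end{proposition}

Proof. Let $\|f\|\leq1$. The surfaces $X_n$ all have the same admissible rectangles. Let $c_n$ be the class given by Lemma \ref{class} for $I_f$ on $X_n$. Put $w_0=c_0$ and $w_s=c_s-c_{s-1}$ for $s\geq1$. Then $|w_s(\gamma)|\leq C\NN_s(\gamma)$ on closed staircases, so $\|w_s\|_s\leq C/\delta_s$ by Lemma \ref{geom}(c). By (\ref{dual}) we may define
$$
v_f=\sum_{s\geq0}P^uw_s=\lim_{n\to\infty}P^uc_n .
$$
Since $c_n-v_f=\sum_{s\leq n}P^{cs}w_s-\sum_{s>n}P^uw_s$, we have
\begin{equation}\label{green}
\|c_n-v_f\|_n\leq C\sum_{s\geq0}G(s,n)/\delta_s .
\end{equation}

Let $\gamma$ be an arc from $p$ to $q$ with $|\gamma|\leq2^N$. Put $Z_n(p)=\sigma_n(p)-\sigma_{n-1}(p)$. As chains,
$$
\gamma=\big(\sigma_N(p)+\gamma-\sigma_N(q)\big)+\sum_{n=1}^N\big(Z_n(q)-Z_n(p)\big)+\sigma_0(q)-\sigma_0(p).
$$
Let $Z$ be one of the closed staircases here and let $n$ be its index. By (\ref{paths}) and the bound $\NN_N(\gamma)\leq C/\delta_N$, we have $\NN_n(Z)\leq C\delta_n^{-2}$, and $|w(Z)|\leq C\delta_n^{-1}\|w\|_n$ for every class $w$. Therefore
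$$
|I_f(Z)-\Phi_{v_f}(Z)|\leq C\delta_n^{-2}+C\delta_n^{-1}\|c_n-v_f\|_n .
$$
Both $I_f$ and $\Phi_{v_f}$ are bounded on the paths $\sigma_0$. Summing, and using (\ref{green}) and $G(n,n)\geq1$, we get the first assertion.

If $f=\beta(\partial_y)$, then $|I_f(\gamma)-[\beta](\gamma)|\leq C_\beta\NN_n(\gamma)$ for closed staircases and $n\geq0$. Hence $\|c_n-[\beta]\|_n\leq C_\beta/\delta_n$, and $P^uc_n\to P^u[\beta]$ by (\ref{dual}). \done

\section{Boundary values of the period matrix.}

\subsection{Notation and known results.}

Let $g_t={\rm diag}(e^t,e^{-t})$, let $r_\theta$ be the rotation by $\theta$, and let $u_\xi$ be the shear $(x,y)\mapsto(x+\xi y,y)$. We use the following results, in which $X$ is any surface of area one.

\begin{enumerate}
\item[(A)] (\cite{EMi}, \cite[Theorems 2.1, 2.2]{EMM}.) The orbit closure $\MM$ of $X$ is an affine invariant submanifold, and is the support of an ergodic invariant probability measure $\nu$. Every closed invariant subset of a stratum is a finite union of such submanifolds.

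\item[(B)] (\cite[Theorems 1.1, 1.2]{CE}.) For almost every $\theta$, the trajectory $g_tr_\theta X$, $t\geq0$, equidistributes to $\nu$, and the Oseledets theorem for the Kontsevich--Zorich cocycle holds along it with the exponents of $\nu$.

\item[(C)] (\cite[Theorem 5.2]{EMa}.) For $0<q<2$ we have $\sup_{t\geq0}\int\delta(g_tr_\theta X)^{-q}d\theta<\infty$.

\item[(D)] (\cite[Proposition 2.13]{EMM}, summed over the components.) Let ${\cal B}$ be a finite, possibly empty, union of affine invariant submanifolds. On its complement there is a finite function $V\geq1$ with the following properties. The sets $\{V\leq{\rm const}\}$ are relatively compact in this complement. The ratio $V(gZ)/V(Z)$ is uniformly bounded for $g$ in a compact set. There is $b_0$ such that for each $\eps>0$, all $t>t_0(\eps)$ and all $Z\notin{\cal B}$,
$$
\frac1{2\pi}\int_0^{2\pi}V(g_tr_\theta Z)\,d\theta\leq\eps V(Z)+b_0 .
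$$
\end{enumerate}

By the Mautner phenomenon $\nu$ is ergodic for $g_t$. In the situation of (B), $\dim E^s=k$, and the classes of at most subexponential forward growth form a space of dimension $2\rho-k$. This space annihilates $E^s$, so it equals $E^{cs}$.

We have $u_\xi=l_\xi r_{\theta}$, where $|\theta|=|\arctan\xi|$ and $l_\xi$ is lower triangular. As $t\to+\infty$, the matrices $g_tl_\xi g_{-t}$ converge to a diagonal matrix, locally uniformly in $\xi$. Hence $E^s(u_\xi X)=E^s(r_\theta X)$, and (B), (C), (D) also hold with $u_\xi$ in place of $r_\theta$ and $\xi$ in a bounded interval. Similarly, $E^u(g_tu_\xi X)=E^u(X)$. Note also that $E^u(X)=E^s(r_{\pi/2}X)$.

For $z=\xi+ie^{-2t}$ in the upper half-plane put $X(z)=g_tu_\xi X$. Its complex structure is that of $dx+z\,dy$ and varies holomorphically with $z$. A symplectic basis of $H^1(M,{\mathbb R})$ gives coordinates $(a,b)\in{\mathbb C}^\rho\times{\mathbb C}^\rho$ in which the holomorphic classes of $X(z)$ are the vectors $(a,\Pi(z)a)$. The {\it period matrix} $\Pi=A+iB$ is symmetric and holomorphic in $z$, the matrix $B$ is positive definite, and
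\begin{equation}\label{hodge}
\|(a,b)\|_{X(z)}^2=|B(z)^{1/2}a|^2+|B(z)^{-1/2}(b-A(z)a)|^2 .
\end{equation}
By Fatou's theorem the finite limit $\Pi(\xi)=\lim_{\eta\to0}\Pi(\xi+i\eta)$ exists for almost every real $\xi$.

\subsection{Fractional moments.}

Normalize the period matrix at $z$ by setting
$$
\Pi_z(w)=B(z)^{-1/2}\big(\Pi(w)-A(z)\big)B(z)^{-1/2}.
$$
This is the period matrix in another symplectic basis, and $\Pi_z(z)=i\,{\rm Id}$.

\begin{lemma}\label{kolm}
Let $z=\xi+i\eta$, $0<\eta'\leq\eta$ and $0<\tau<1$. Then
$$
\frac1\eta\int_{\xi-\eta}^{\xi+\eta}\|\im\Pi_z(\xi'+i\eta')\|\,d\xi'\leq C,\qquad
\frac1\eta\int_{\xi-\eta}^{\xi+\eta}\|\Pi_z(\xi')\|^\tau d\xi'\leq C_\tau ,
$$
where the constants depend only on $\rho$ and $\tau$.
\end{lemma}

Proof. For a positive harmonic function $\phi$, the Poisson representation and Harnack's inequality give
$$
\frac1{2\pi\eta}\int_{\xi-\eta}^{\xi+\eta}\phi(\xi'+i\eta')\,d\xi'\leq\phi(z+i\eta')\leq2\phi(z).
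$$
Taking $\phi={\rm tr}\,\im\Pi_z$ proves the first bound. For a real unit vector $e$, the function $F=-i\,e^t\Pi_ze$ has positive real part, and $F(z)=1$. Take $\phi={\rm Re}\,F^\tau\geq\cos(\pi\tau/2)|F|^\tau$ and let $\eta'\to0$. Fatou's lemma and polarization give the second bound. \done

Regard $\xi$ as a uniform random point of an interval $[j,j+1)$. Let $\FF_n$ be the partition of this interval into $4^n$ equal parts. Put $z_n=\xi+i4^{-n}$, so that $X(z_n)=(u_\xi X)_n$. Below, $\delta_n$ and $\|\cdot\|_n$ refer to this surface. For $0\leq s\leq n$ set
$$
K_n=1+\|\Pi_{z_n}(\xi)\|,\qquad m(s,n)=\|B(z_n)^{1/2}B(z_s)^{-1/2}\|,
$$
$$
\Gamma(s,n)=\Gamma(n,s)=K_n\,m(s,n).
$$
Note that $m(s,n)^2=\|\im\Pi_{z_s}(z_n)\|$ and that $m$ is submultiplicative.

If $z,z'$ are at hyperbolic distance at most $2$, then Schwarz's lemma, applied to the functions $e^t\Pi_ze$, bounds $\Pi_z(z')$ and $(\im\Pi_z(z'))^{-1}$. So moving $z_s$ and $z_n$ by this distance changes $K_n$ and $m(s,n)$ by bounded factors. In particular $m(n,n+1)\leq C$, and $m(s,n)$, like $\delta_n$, is within a bounded factor of an $\FF_n$-measurable function. Lemma \ref{kolm} now gives
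\begin{equation}\label{cond}
\EE\big(K_n^\tau\,|\,\FF_n\big)\leq C_\tau,\qquad\EE\big(m(s,n)^2\,|\,\FF_s\big)\leq C .
\end{equation}

Let $P$ be the projection $(a,b)\mapsto(a,\Pi(\xi)a)$ onto the complex Lagrangian subspace $F_\xi=\{b=\Pi(\xi)a\}$. By (\ref{hodge}), for $v=(a,b)$ we have
$$
\|Pv\|_n\leq K_n|B(z_n)^{1/2}a|,\qquad|B(z_n)^{-1/2}(b-\Pi(\xi)a)|\leq K_n\|v\|_n .
$$
It follows that
\begin{equation}\label{proj}
\|Pv\|_n\leq\Gamma(s,n)\|v\|_s,\qquad\|(1-P)v\|_s\leq\Gamma(s,n)\|v\|_n\qquad(s\leq n).
\end{equation}

\subsection{Rigid subspaces.}

Call a real isotropic subspace $E$ {\it rigid} for $X$ if the quotient Hodge norm on $E^\perp/E$ is the same for all surfaces $gX$, $g\in\SL$. This is a closed condition on the pair $(X,E)$. Lagrangian subspaces are trivially rigid.

Split the coordinates as $a=(a_1,a_2)$, $b=(b_1,b_2)$, with first blocks of size $\dim E$. Call the basis {\it adapted} to $E$ if $E=\{a=0,\ b_2=0\}$; then $E^\perp=\{a_1=0\}$. Minimizing (\ref{hodge}) over $b_1$ shows that the quotient norm is given by the same formula with the block $\Pi_{22}$ in place of $\Pi$. So $E$ is rigid if and only if $\Pi_{22}$ is constant.

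\begin{lemma}\label{kotani}
Let $E$ be rigid for $X$, and choose an adapted basis. Then $\dim E\geq k(X)$. If $\dim E=k(X)=k$, then for almost every $\xi$ the matrix $B(\xi)$ has rank $\rho-k$, and for the surface $u_\xi X$ we have
$$
E^{cs}=F_\xi+\overline{F_\xi},\qquad E^s=\{(a,\Pi(\xi)a):B(\xi)a=0\},\qquad H^1=E\oplus E^{cs}.
$$
\end{lemma}

Proof. By (\ref{cond}) and the Borel--Cantelli lemma, $\Gamma(0,n)$ almost surely grows at most polynomially. By (\ref{proj}) and (B), the space $E^{cs}$, of dimension $2\rho-k$, therefore contains
$$
F_\xi+\overline{F_\xi}=\{(a,b):\ b-A(\xi)a\in{\rm ran}\,B(\xi)\}.
$$
The latter space has dimension $\rho+{\rm rank}\,B(\xi)$. Since $B_{22}(\xi)=B_{22}(i)>0$, the rank is at least $\rho-\dim E$. Hence $\dim E\geq k$.

If $\dim E=k$, all these inequalities are equalities, and $E^s=(E^{cs})^\perp=F_\xi\cap\overline{F_\xi}$ has the stated form. The last $\rho-k$ columns of $B(\xi)$ span its range. So a vector $b$ in this range with $b_2=0$ is zero, that is, $E\cap E^{cs}=0$. \done

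\begin{proposition}\label{rigid}
For every $X$ and almost every $\theta$, the spaces $E^s(r_\theta X)$ and $E^u(r_\theta X)$ are rigid of dimension $k(X)$.
\end{proposition}

Proof. The dimensions are given by (B), so we may assume $k<\rho$.

{\it Step 1: $E^u(Z)$ is rigid for $\nu$-almost every $Z$.} Take the period matrix of $Z$ in a basis adapted to $E^u(Z)$, and put $\phi=-\log\det B_{22}$. Differentiation gives, at $z=\xi+i\eta$,
$$
\eta^2\Delta\phi=\eta^2\,{\rm tr}\big(B_{22}^{-1}\,\Pi_{22}'\,B_{22}^{-1}\,\overline{\Pi_{22}'}\big).
$$
The right side is the squared norm of the derivative of $\Pi_{22}$ in the hyperbolic and Siegel metrics. It therefore equals $\Psi(Z(z))$ for a measurable function $\Psi\geq0$ on $\MM$.

All Lyapunov exponents on $(E^u)^\perp/E^u$ vanish, and $B_{22}^{-1}$ is a Gram matrix of fixed vectors in this space. By Fubini's theorem, for $\nu$-almost every $Z$ and almost every $\xi$ we get $\phi(\xi+i\eta)=o(|\log\eta|)$ as $\eta\to0$. Harnack's inequality gives $|\phi|\leq C(1+|\log\eta|)$ for bounded $\xi$ and $\eta\leq 1$.

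Let $\chi\geq0$ be a smooth function of compact support and integral one, and put $\Lambda(\eta)=\int\chi(\xi)\phi(\xi+i\eta)\,d\xi$. Then $\Lambda(\eta)=o(|\log\eta|)$ by dominated convergence. Integration by parts in $\xi$ gives
$$
\Lambda''(\eta)=\eta^{-2}\int\chi(\xi)\Psi(Z(\xi+i\eta))\,d\xi+O(1+|\log\eta|).
$$
By Taylor's formula at the point $1$,
$$
\Lambda(\eta)\geq\frac12\int_{2\eta}^1\int\chi(\xi)\Psi(Z(\xi+is))\,d\xi\,\frac{ds}s-C .
$$
Divide by $|\log\eta|$. The ergodic theorem and Fatou's lemma give $\int\Psi\,d\nu=0$. Thus $\Pi_{22}$ is constant for almost every $Z$.

Since $\nu$ is $\SL$-invariant, it also follows that $E^s(u_{\xi}Z)$ is rigid for almost all $Z$ and $\xi$.

{\it Step 2: passage to $X$.} As $X\in{\rm supp}\,\nu$, there are surfaces $Z^j\to X$ with orbit closure $\MM$ to which both conclusions of Step 1 apply. Identify their cohomology with that of $X$ by a local marking. Along a subsequence, $E^u(Z^j)$ converges to a $k$-dimensional space $E$ which is rigid for $X$. Choose converging adapted bases, so that the period matrices $\Pi^j$ converge to $\Pi$ in the upper half-plane.

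Fix $\xi$ for which the conclusion of Lemma \ref{kotani} holds for $X$, and let $z=\xi+i\eta$. By Lemma \ref{kolm}, for each $j$ there is a set of $\xi'$ of positive measure on which
$$
\Pi^j(\xi')=A^j(z)+B^j(z)^{1/2}\,W\,B^j(z)^{1/2},\qquad\|W\|\leq C .
$$
By Lemma \ref{kotani} and Step 1, we can choose $\xi'$ in this set so that the space $\{(a,\Pi^j(\xi')a):B^j(\xi')a=0\}$ is $k$-dimensional and rigid for $Z^j$.

Let $j\to\infty$ and then $\eta\to0$, along subsequences. We obtain a matrix
$$
\Pi_*=A(\xi)+B(\xi)^{1/2}\,W_*\,B(\xi)^{1/2},\qquad(\im\Pi_*)_{22}=B_{22}(i)>0,
$$
and a $k$-dimensional space $E_*$, rigid for $X$, which is contained in $\{(a,\Pi_*a):(\im\Pi_*)a=0\}$. The kernel of $\im\Pi_*$ has dimension at most $k$. It contains the $k$-dimensional space $\ker B(\xi)$, on which $\Pi_*=A(\xi)=\Pi(\xi)$. Hence $E_*=E^s(u_\xi X)$.

This proves the assertion for $E^s(r_\theta X)$, since rotation by $\pi$ does not change $E^s$. Rotation by $\pi/2$ gives the assertion for $E^u$. \done

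\subsection{Exponential decay in the absence of zero exponents.}

\begin{lemma}\label{decay}
If $k(X)=\rho$, then there are $c,C>0$ such that $\EE\,m(s,n)^{1/2}\leq Ce^{-c(n-s)}$ for all $0\leq s\leq n$.
\end{lemma}

Proof. Let ${\cal B}$ be the set of surfaces $Z$ in the stratum with $k(Z)<\rho$. By Lemma \ref{kotani} and Proposition \ref{rigid}, these are exactly the surfaces having a rigid subspace of dimension less than $\rho$. So ${\cal B}$ is closed and invariant, and (A), (D) provide a function $V$. Put $V_n=V(X(z_n))$. After enlarging $b_0$, for each $\eps>0$ and all large $l$ we have
\begin{equation}\label{drift}
\EE(V_{s+l}\,|\,\FF_s)\leq\eps V_s+b_0,\qquad s\geq0 .
\end{equation}
In particular, $\sup_s\EE V_s<\infty$.

Consider $\mu_l=\int_0^1m(0,l)\,d\xi$ as a continuous function of a surface $Z\notin{\cal B}$ and a symplectic basis. Replacing $\Pi$ by $\Pi_i$ does not change it, so the basis may be taken Hodge-orthonormal. Lemma \ref{kotani}, with $E=\{a=0\}$, shows that $B(\xi)=0$ almost everywhere. Since $m(0,l)$ is bounded in $L^2$, we get $\mu_l\to0$ pointwise. By (\ref{cond}) and submultiplicativity, $\mu_{l'}\leq C\mu_l$ for $l'\geq l$. As in Dini's theorem, the convergence is therefore uniform over all bases and all $Z$ in a compact set disjoint from ${\cal B}$.

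On the atom $[\xi_0,\xi_0+4^{-s})$ of $\FF_s$, the average of $m(s,s+l)$ is the value of $\mu_l$ at $X(\xi_0+i4^{-s})$. By (\ref{drift}) and the Cauchy--Schwarz inequality,
$$
\EE\big((m(s,s+l)V_{s+l})^{1/2}\,|\,\FF_s\big)^2\leq\mu_l\cdot(\eps V_s+b_0).
$$
If $V_s\geq b_0/\eps$, the right side is at most $C\eps V_s$, because $\mu_l\leq C$. Otherwise the surface lies in a fixed compact set disjoint from ${\cal B}$, and the right side is at most $2b_0\mu_l\leq\eps V_s$ once $l$ is large.

Thus the numbers $e_j=\EE\,(m(s,s+jl)V_{s+jl})^{1/2}$ satisfy $e_{j+1}\leq C\sqrt\eps\,e_j$, with $C$ independent of $\eps$, $l$ and $s$. Fix $\eps$ with $C\sqrt\eps\leq1/2$, and then fix $l$. Since $V\geq1$, $m(n,n+1)\leq C$ and $e_0$ is bounded uniformly in $s$, the lemma follows. \done

\subsection{The upper bound.}

\begin{proposition}\label{upper}
For every $X_0$, almost every $\theta$ and almost every $\xi$, the surface $u_\xi r_\theta X_0$ is regular and satisfies $\GG(N)=O(N^{\kappa+\eps})$ for all $\eps>0$.
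\end{proposition}

Proof. Put $X=r_\theta X_0$. For almost every $\theta$ the space $E^u(X)$ is rigid of dimension $k$; take a basis adapted to it. By (C) and the Borel--Cantelli lemma, $\log\delta_n=o(|n|)$ in both directions for almost all $\theta$ and $\xi$. Lemma \ref{kotani} then shows that $u_\xi X$ is regular.

Put $D(s,n)=\Gamma(s,n)/(\delta_s\delta_n)$. Let $s\leq n$ and $\tau<1$. We condition on $\FF_n$, apply the Cauchy--Schwarz inequality, and then condition on $\FF_s$. By (\ref{cond}) and (C),
\begin{equation}\label{moment}
\begin{split}
\EE D(s,n)^\tau&\leq C\,\EE\Big(\frac{m(s,n)}{\delta_s\delta_n}\Big)^\tau
\leq C\big(\EE\,\delta_n^{-2\tau}\big)^{1/2}\big(\EE\,\delta_s^{-2\tau}m(s,n)^{2\tau}\big)^{1/2}\\
&\leq C\big(\EE\,\delta_n^{-2\tau}\big)^{1/2}\big(\EE\,\delta_s^{-2\tau}\big)^{1/2}\leq C_\tau .
\end{split}
\end{equation}
We shall use the inequality $(\sum x_i)^\tau\leq\sum x_i^\tau$ together with the following observation. If $S_N\geq0$ is increasing and $\EE S_N^\tau\leq C_\tau N^j$ for all $\tau<1$ close to $1$, then almost surely $S_N=O(N^{j+\eps})$ for all $\eps>0$. This follows from Markov's inequality and the Borel--Cantelli lemma along powers of $2$.

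{\it The case $k=\rho$.} Here $P=P^{cs}$, so $G\leq\Gamma$ by (\ref{proj}). By Lemma \ref{decay}, (\ref{cond}) and (C),
$$
\EE D(s,n)^{1/4}\leq\big(\EE\,m(s,n)^{1/2}\big)^{1/2}\big(\EE\,(K_n/\delta_s\delta_n)^{1/2}\big)^{1/2}\leq Ce^{-c(n-s)/2}.
$$
Interpolating with (\ref{moment}) by H\"older's inequality, we see that $\EE D(s,n)^\tau$ decays exponentially in $|n-s|$ for each $\tau\in[1/4,1)$. Hence $\EE\,\GG(N)^\tau\leq C_\tau N$, as required.

{\it The case $k<\rho$.} Since $F_\xi\subset E^{cs}$, we have
$$
P^{cs}=P+P^{cs}(1-P),\qquad P^u=(1-P)-P^{cs}(1-P).
$$
Since $E^{cs}=F_\xi+\overline{F_\xi}$, the bound (\ref{proj}) gives $\|P^{cs}v\|_n\leq C(\xi)\Gamma(0,n)\|v\|_0$. Applying (\ref{proj}) again, we get
$$
G(s,n)\leq\Gamma(s,n)+C(\xi)\,\Gamma(0,s)\,\Gamma(0,n).
$$
For $s>n$ we also have $G(s,n)\leq C(\xi)2^ne^{-\lambda s}$ by (\ref{dual}). So for a large constant $l$ the terms with $s>lN$ contribute $O(1)$ to $\GG(N)$. Therefore
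$$
\GG(N)\leq C(\xi)+\sum_{s,n\leq lN}D(s,n)+C(\xi)\Big(\sum_{n\leq lN}D(0,n)\Big)^2 .
$$
By (\ref{moment}) and the observation above, the double sum is almost surely $O(N^{2+\eps})$ and the single sum is $O(N^{1+\eps})$. \done

\section{Lower bounds.}

\subsection{Return cycles.}

Call a surface $Z$ {\it $L$-good} if $\delta(Z)\geq1/L$ and the following holds for every real class $v$ and every embedded horizontal segment $J$ of length $1$ without zeros. There are a subsegment $J'$ of length $1/L$ and a time $t\in[-L,L]$ such that
\begin{enumerate}
\item the vertical flow carries $J'$ into $J$ in time $t$ without meeting a zero;
\item on these orbit segments, closed up along $J$, the value of $v$ is at least $\|v\|/L$.
\end{enumerate}

\begin{lemma}\label{good}
A compact set of surfaces without vertical saddle connections has a neighbourhood consisting of $L$-good surfaces, for some $L$.
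\end{lemma}

Proof. Otherwise there are surfaces $Z^j$, converging to a surface $Z$ of the set, such that $Z^j$ fails to be $j$-good for a segment $J_j$ and a unit class $v_j$. Along a subsequence, $v_j\to v\neq0$, and subsegments of $J_j$ of fixed length, at a fixed distance from the zeros, converge to a segment $J\subset Z$.

The vertical flow of $Z$ has no saddle connections, so the first return cycles of $J$ span $H_1(M,{\mathbb R})$, as one sees from the decomposition into zippered rectangles \cite{V}. On one of them $v$ does not vanish. Reversing time if necessary, we make the value positive. Represent this cycle by an orbit segment with both ends interior to $J$. The segment and a band of fixed width around it persist on $Z^j$ for large $j$, a contradiction. \done

Fix a regular surface $X$ and a number $L$, and call $n\geq0$ {\it good} if $X_n$ is $L$-good. By a {\it test form} we mean a smooth closed $1$-form vanishing near the zeros. The next lemma shows that contributions of different scales can be made to add up along a single orbit.

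\begin{lemma}\label{greedy}
Let $\beta$ be a real test form, and let $n_1<\dots<n_q$ be good, with $2^{n_{j+1}-n_j}\geq L$. Then there is an arc $\gamma$ with $|\gamma|\leq2L\,2^{n_q}$ and
$$
\Big|\int_\gamma\beta\Big|\geq\frac1L\sum_{j=1}^q\|[\beta]\|_{n_j}-2^{-n_1}\sup|\beta(\partial_x)| .
$$
\end{lemma}

Proof. Start with a horizontal segment $J_1\subset X$ of length $2^{-n_1}$ without zeros. Suppose that $J_j$, of length $2^{-n_j}$, has been chosen. Goodness of $n_j$ gives a subsegment $J_j'$ of length $2^{-n_j}/L$ and a time $t_j$ with $|t_j|\leq L2^{n_j}$ and $h^+_{t_j}J_j'\subset J_j$. The value of $[\beta]$ on the corresponding cycle is at least $\|[\beta]\|_{n_j}/L$. Choose $J_{j+1}\subset J_j'$ of length $2^{-n_{j+1}}$.

Take $p\in J_q'$ and flow it for the times $t_q,t_{q-1},\dots,t_1$ in turn. After the time $t_j$ the point lies in $J_j\subset J'_{j-1}$, so the next move is allowed. The sum of the $q$ cycles is the oriented orbit segment from $p$ to $h^+_{t_1+\dots+t_q}p$, closed up by a subsegment of $J_1$. Integrating $\beta$ over this sum proves the lemma. \done

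\subsection{Test functions.}

Let $\beta=\sum\beta_n$ be a finite sum of test forms, indexed by good $n$, with $|\beta_n|\leq1$ pointwise in the metric of $X_n$. Then $|\beta_n(\partial_y)|\leq2^{-n}$ and $|\beta_n(\partial_x)|\leq2^n$.

Consider an admissible rectangle of width $a$ and height $b$, so that $ab\leq1$. Since $\beta_n$ is closed, its integrals over the two vertical sides differ by at most $2\min(2^na,2^{-n}b)$. The sum of these numbers is at most $8\sqrt{ab}$. Hence
\begin{equation}\label{test}
f=\beta(\partial_y)\quad\mbox{satisfies}\quad\|f\|\leq10 .
\end{equation}

{\bf Remark.} If immersed rectangles are also admitted, then $\min(2^na,2^{-n}b)\leq2\,{\rm diam}\,X_n\leq C(L)$ for good $n$, and the sum is still bounded. So Theorems \ref{thmpa} and \ref{main} hold under that convention as well.

\begin{assumption}\label{dens}
There is $c>0$ such that $[N,2N]$ contains at least $cN$ good integers for all large $N$.
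\end{assumption}

\begin{proposition}\label{lower}
Let $X$ be regular and satisfy Assumption \ref{dens} for some $L$. Form $\RR$ with the map of Proposition \ref{determ}. Then there are $c,C>0$ such that the following holds.

{\rm (a)} For each nonzero $\Phi\in\YY$ we have $\limsup_{T\to\infty}T^{-c}\sup_{|\gamma|\leq T}|\Phi(\gamma)|>0$.

{\rm (b)} $\RR(2^N)\geq cN$ for large $N$.

{\rm (c)} Let $N$ be large and let $v=\sum v_n$, where $n$ runs over the good integers in $[0,N]$, $v_n\in E^{cs}$ and $\|v_n\|_n\leq1$. Then
$$
\RR(C2^{4N})\geq cN\min_{2N\leq m\leq4N}\|v\|_m-C .
$$
\end{proposition}

Proof. (a) By Proposition \ref{cocycles} we may assume that $\Phi=\Phi_v$ with $v\in E^u$ real and nonzero. Let $\beta$ be a test form in the class $v$. Then $\Phi(\gamma)-\int_\gamma\beta$ is bounded. By (\ref{dual}), $\|v\|_n$ grows exponentially. It remains to apply Lemma \ref{greedy} with $q=1$.

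(b) Let $p$ have an infinite forward orbit, put $r_0=1/(100L)$, and let $n\leq N$ be good. Measure times and distances on $X_n$. Suppose that the orbit is within $r_0/8$ of $p$ at two times differing by at most $r_0$. Then these times differ by at most $r_0/4$, because $y$ is single-valued on $U(p,2r_0)$. So ${\rm dist}_{X_n}(p,h_T^+p)>r_0/8$ for at least half of the times $T\in[0,2^N]$.

By averaging, there is one $T\leq2^N$ for which this inequality holds for at least half of the good $n\leq N$. For each such $n$, smoothing the distance to $p$ gives a function $\phi_n$, constant near each zero, with $|d\phi_n|\leq1$ on $X_n$ and $\phi_n(h_T^+p)-\phi_n(p)\geq r_0/16$. Put $f=\sum\partial_y\phi_n$. Then $\|f\|\leq10$ by (\ref{test}), and $\Phi_f^+=0$ by Proposition \ref{determ}. On the other hand, $\int_0^Tf(h_t^+p)\,dt\geq cN$.

(c) From the harmonic representative of $v_n$ on $X_n$ subtract the differentials of its local primitives at the zeros, cut off at distance $r_0$. This gives a test form $\beta_n$ in the class $v_n$ with $|\beta_n|\leq C(L)$ on $X_n$. Let $\beta=\sum\beta_n$ and $f=\beta(\partial_y)$. Then $\|f\|\leq C$ and $|\beta(\partial_x)|\leq C2^N$. Moreover $\Phi_f^+=0$, since $P^uv=0$.

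Choose $cN$ good integers $m\in[2N,4N]$ with gaps at least $\log_2L$. One of the classes ${\rm Re}\,v$, $\im v$ has norm at least $\|v\|_m/2$ at half of them. Apply Lemma \ref{greedy} to the corresponding part of $\beta$. \done

\subsection{Conclusion of the proofs.}

Proof of Theorem \ref{main}. Consider the following properties of a surface $X\in\MM$:
\begin{enumerate}
\item $X$ is regular and $\GG(N)=O(N^{\kappa+\eps})$ for all $\eps>0$;
\item $E^s$ is rigid of dimension $k$;
\item the forward trajectory of $X$ equidistributes to $\nu$.
\end{enumerate}
They define a $g_t$-invariant Borel set. By Propositions \ref{rigid}, \ref{upper} and (B), this set contains $u_\xi r_\theta X_0$ for almost all $\theta$ and $\xi$. By the Iwasawa decomposition it contains $gX_0$ for almost every $g$. Since $\nu$-almost every orbit is dense in $\MM$, Fubini's theorem shows that the set also has full $\nu$-measure. Let $X$ belong to it.

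Choose $Z\in\MM$ without vertical saddle connections. Lemma \ref{good}, applied to $\{g_tZ:|t|\leq1\}$, gives $L$ and a neighbourhood ${\cal U}$ of $Z$ such that $g_t{\cal U}$ consists of $L$-good surfaces for $|t|\leq1$. Equidistribution, tested on a bump function supported in ${\cal U}$, gives Assumption \ref{dens}.

Proposition \ref{cocycles} gives $\dim\YY=k$, and Proposition \ref{determ} gives the upper bound. Proposition \ref{lower}(a) gives the uniqueness of $\Phi_f^+$. In particular, $\Phi_f^+$ is Bufetov's cocycle whenever his theorem applies. Proposition \ref{lower}(b) is the lower bound for $\kappa=1$.

If $k<\rho$, choose a vector $e\in E^{cs}/E^s$ of quotient norm one. By rigidity it has norm one on every $X_n$. Let $v_n$ be its representative with $\|v_n\|_n=1$. The class $v$ of Proposition \ref{lower}(c) projects to $je$, where $j\geq cN$ is the number of good $n\leq N$. So $\|v\|_m\geq cN$ for every $m$, and $\RR(C2^{4N})\geq cN^2$ for large $N$. Since $\RR$ is nondecreasing, the lower bound for $\kappa=2$ follows. \done

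Proof of Theorem \ref{thmpa}. The $g_t$-orbit of $X$ is periodic. Hence $\delta_n$ is bounded below, and all $n$ are good for some $L$ by Lemma \ref{good}. Put $Q=(\varphi^*)^{-1}$ and $j(n)=\lfloor n\log2/\theta_1\rfloor$. Then $\|v\|_n$ is uniformly comparable to $\|Q^{j(n)}v\|_0$. As $Q$ is symplectic, $E^u$ and $E^{cs}$ are the sums of its generalized eigenspaces with eigenvalues of modulus greater than one and at most one, respectively. So $X$ is regular.

If $s>n$ or $d=0$, then $G(s,n)$ is exponentially small in $|n-s|$. Otherwise $G(s,n)\leq C(1+n-s)^{d-1}$. Thus $\GG(N)=O(N^{d+1})$. Propositions \ref{determ} and \ref{lower}(a),(b) now give everything except the lower bound for $d\geq1$.

For $d\geq1$, a Jordan block of size $d$ provides $\zeta$ with $|\zeta|=1$ and classes $w$, $w_0\neq0$ such that
$$
Q^jw=\zeta^j\big(j^{d-1}w_0+O(j^{d-2})\big),\qquad j\geq1 .
$$
Put $v_n=\zeta^{j(n)}Q^{-j(n)}w$. After rescaling $w$ we have $\|v_n\|_n\leq1$. For $v=\sum_{n\leq N}v_n$ and $2N\leq m\leq4N$,
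$$
Q^{j(m)}v=\zeta^{j(m)}\sum_{n=0}^N\big(j(m)-j(n)\big)^{d-1}w_0+O(N^{d-1}).
$$
So $\|v\|_m\geq cN^d$, and Proposition \ref{lower}(c) gives $\RR(C2^{4N})\geq cN^{d+1}$. \done

Proof of Corollary \ref{iet}. By Fubini's theorem in the coordinates of zippered rectangles \cite{V}, almost every ${\bf T}$ has a suspension satisfying Corollary \ref{mv}. On the rectangle of height $H_i$ over the $i$-th interval put $f(x,y)=\psi(x)/H_i$.

The values of $I_f$ on the vertical sides of an admissible rectangle differ by at most the integral of the variation of $f$ along its horizontal sections. The rectangle is embedded, so $\|f\|\leq C(\sup|\psi|+{\rm Var}\,\psi)$.

By condition 3 in the definition of $\YY$, the cocycle $\Phi_f^+$ takes the same value on all arcs crossing the interior of the $i$-th rectangle from bottom to top. Let $\chi$ take this value on the $i$-th interval. The Birkhoff sum of $\psi-\chi$ is then $I_f(\gamma)-\Phi_f^+(\gamma)$ for an arc with $|\gamma|\leq n\max_i H_i$, and Corollary \ref{mv} applies. \done

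\end{document}
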